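\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{{\noindent\bf Proof.}}{\hfill $\Box$\par\vskip3mm}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Rat}{{\rm Rat}}
\newcommand{\soc}{{\rm soc}}

\begin{document}
\title{Integrals and co-Frobenius coalgebras:\\ a proof by comparing ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iovanov proved that a coalgebra $C$ over a field is left and right co-Frobenius exactly when $\dim\Hom^C(C,M)=\dim M$ for every finite dimensional comodule $M$. We give a short self-contained proof of both implications. Since a linear map and its transpose have the same rank, an embedding of right $C^*$-modules $C\to C^*$ forces $\dim aC^*\leq\dim C^*a$ for every $a\in C^*$. This inequality replaces the theory of semiperfect coalgebras, the decompositions into indecomposable injectives, and Azumaya's theorem. It also gives, in a few lines, the characterization of co-Frobenius coalgebras by their rational duals, on which the original proof depends.
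\end{abstract}

\section*{Introduction}

The Haar measure of a compact group defines a translation invariant functional on the Hopf algebra of representative functions, and up to a scalar there is no other. On an arbitrary Hopf algebra $H$ over a field $K$ such functionals, the integrals of $H$, may all be zero. Sullivan \cite{Su} showed that they form a space of dimension at most one, and Lin \cite{L} that a nonzero one exists precisely when $H$ is co-Frobenius as a coalgebra. An integral is a comodule map from $H$ to the trivial comodule $K$. For a coalgebra $C$, which need not have a trivial comodule, one therefore studies $\Hom^C(C,M)$ for all finite dimensional comodules $M$. \c{S}tefan \cite{St} found that this space has dimension $\dim M$ for several classes of co-Frobenius coalgebras. The main theorem of Iovanov's paper \cite[Theorem 2.1]{I2} says that this equality, required for all $M$, characterizes the coalgebras that are co-Frobenius on both sides.

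\vspace{.5cm}

The known proofs go through the structure theory of injective comodules. To obtain the equality, \cite{I2} matches the indecomposable injective left comodules with duals of right ones and compares their multiplicities. D\u{a}sc\u{a}lescu, N\u{a}st\u{a}sescu and Toader \cite{DNT} shortened this direction and extended it to comodules of finite support. Their proof still uses semiperfectness, the same matching, and Azumaya's theorem, and it does not treat the converse. For the converse, \cite{I2} shows that $C$ is isomorphic to its rational dual on one side, and then quotes the main result of \cite{I1}, by which such a coalgebra is co-Frobenius on both sides. That result is proved by excluding infinite dimensional indecomposable injectives, using a presentation by finite dimensional injectives reduced by Zorn's lemma, and then applying Azumaya's theorem. The second proof, in \cite{I3}, follows the same lines.

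\vspace{.5cm}

We prove the whole theorem, for any coalgebra over any field, without this structure theory. Put $A=C^*$. Left multiplication by $a\in A$ is the transpose of the right action of $a$ on $C$, so $\dim aA=\dim(C\cdot a)$. An embedding of right modules $C\to A$ carries $C\cdot a$ into $Aa$. Hence
$$\dim aA\leq \dim Aa,$$
and if the two sides are finite and equal, then $a$ is in the image of the embedding (Proposition \ref{p.rank}). This shows at once that a co-Frobenius coalgebra is isomorphic to its rational dual. Applied to the transpose of such an isomorphism, the same inequality gives the converse. What remains is a comparison of socles and one count of dimensions.

\vspace{.5cm}

The equivalence of (i) and (ii) in Theorem \ref{main} is known: one implication is in \cite{GMN}, with a refinement in \cite[Corollary 1.2]{CDN}, and the other is in \cite{I1}. We reprove both. The plan of passing from (iii) to (ii), and the comparison of socles, are taken from \cite{I2}. There the rational dual is also shown to be injective; we avoid this step by a standard count of homomorphisms. For a finite dimensional Frobenius algebra, the equality $\dim aA=\dim Aa$ is a case of Nakayama's classical formula for the dimensions of annihilators \cite{N}. Our contribution is the use of the one-sided inequality for infinite dimensional coalgebras, which we have not seen elsewhere.

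Section 1 contains the inequality, and Section 2 the theorem and its consequence for Hopf algebras. Section 3, which is not needed for the theorem, recovers the one-sided estimates of \cite{I2} and reduces the class of comodules that must be tested.

\section{General results on the dual algebra}

Let $C$ be a coalgebra over a field $K$, with counit $\varepsilon$, and let $A=C^*$ be its dual algebra. Dimensions are taken over $K$ and have values in $\{0,1,2,\dots,\infty\}$, so that $\dim V^*=\dim V$ for every vector space $V$. We write $\langle a,c\rangle$ for $a(c)$ and use Sweedler's notation without the summation sign. A right comodule is a left $A$-module by $a\cdot m=\langle a,m_1\rangle m_0$, and a left comodule is a right $A$-module by $n\cdot a=\langle a,n_{-1}\rangle n_0$. Modules of this form are called rational. In particular $C$ is an $A$-bimodule, and
\begin{equation}\label{e.pair}
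\langle ab,c\rangle=\langle a,b\cdot c\rangle=\langle b,c\cdot a\rangle\qquad(a,b\in A,\ c\in C).
\end{equation}
Thus the module structures on $A$ dual to those of $C$ are the ones given by multiplication. Every statement has a mirror version, obtained by passing to the co-opposite coalgebra.

We use only the following elementary facts; see \cite[Chapter 2]{DNR}.
\begin{itemize}
\item[(F1)] Comodule maps are the same as $A$-linear maps. Submodules, quotients and sums of rational modules are rational, and so is the dual of a finite dimensional rational module. Each element of a rational module generates a finite dimensional submodule. In particular, every nonzero comodule contains a simple one.
\item[(F2)] For a left comodule $X$, the map $\Hom_A(X,C)\to X^*$, $u\mapsto\varepsilon\circ u$, is bijective; the inverse sends $t$ to $x\mapsto x_{-1}t(x_0)$. Since functionals extend from subspaces, every morphism from a subcomodule of $X$ to $C$ extends to $X$.
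\item[(F3)] Let $X$ be a right and $Y$ a left $A$-module. A linear map $f:X\to Y^*$ is $A$-linear if and only if its transpose $f^t:Y\to X^*$, $f^t(y)(x)=f(x)(y)$, is $A$-linear. Indeed, both conditions read $f(x\cdot a)(y)=f(x)(a\cdot y)$.
\end{itemize}

\begin{definition}
The coalgebra $C$ is left (right) co-Frobenius if there is an injective map of left (right) $A$-modules $C\to A$. It is co-Frobenius if it is both. As in \cite{I2}, the spaces of integrals of a right comodule $M$ and of a left comodule $N$ are
$$\textstyle\int_{l,M}=\Hom_A({}_AC,{}_AM),\qquad \int_{r,N}=\Hom_A(C_A,N_A).$$
\end{definition}

Let $R=\Rat(A_A)$ be the rational dual of $C$, that is, the largest rational right ideal of $A$. It is a left comodule.

\begin{lemma}\label{l.dual}
For every $a\in A$ we have $\dim aA=\dim(C\cdot a)$. Moreover, $a\in R$ if and only if $\dim aA<\infty$.
\end{lemma}
\begin{proof}
The subspace $C\cdot a$ is a left submodule of $C$, so restriction $A\to(C\cdot a)^*$ is a surjection of right modules. By \eqref{e.pair} its kernel is $\{b\mid ab=0\}$. Therefore $aA\cong(C\cdot a)^*$ as right modules, and the dimensions agree. If they are finite, then $aA$ is rational by (F1), so $a\in R$. The converse is also part of (F1).
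\end{proof}

Here is the observation that drives the proof.

\begin{proposition}\label{p.rank}
Let $\psi:C\to A$ be an injective map of right $A$-modules, and let $a\in A$. Then
$$\dim aA\leq\dim Aa.$$
If these dimensions are finite and equal, then $a\in\psi(C)$.
\end{proposition}
\begin{proof}
We have $\psi(C\cdot a)=\psi(C)a\subseteq Aa$, and the left side has dimension $\dim aA$ by Lemma \ref{l.dual}. If the dimensions are finite and equal, then $\psi(C\cdot a)=Aa$, which contains $a$.
\end{proof}

\section{The main theorem and Hopf algebras}

Theorem 2.1 of \cite{I2} is the equivalence of (i), (iii) and (iv) below.

\begin{theorem}\label{main}
For a coalgebra $C$ the following are equivalent:\\
(i) $C$ is co-Frobenius.\\
(ii) $C\cong R$ as right $A$-modules.\\
(iii) $\dim\int_{l,M}=\dim M$ for every finite dimensional right comodule $M$.\\
(iv) $\dim\int_{r,N}=\dim N$ for every finite dimensional left comodule $N$.
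\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii) Let $\psi:C\to A$ be an injective map of right modules. Its image is rational, so $\psi(C)\subseteq R$. Proposition \ref{p.rank} and its mirror version give $\dim aA=\dim Aa$ for all $a\in A$. For $a\in R$ this dimension is finite, so $a\in\psi(C)$ by the same proposition. Hence $\psi(C)=R$.

\smallskip
(ii)$\Rightarrow$(i) Let $\psi:C\to A$ be an injective map of right modules with image $R$. By (F3) the transpose $\psi^t:C\to A$ is a map of left modules, and it suffices to show that it is injective. For $x\in C$ the left ideal $A\psi^t(x)=\psi^t(A\cdot x)$ is finite dimensional. By Proposition \ref{p.rank} so is $\psi^t(x)A$, and Lemma \ref{l.dual} gives
$$\psi^t(C)\subseteq R=\psi(C).$$
Suppose that $\psi^t(y)=0$. This means that every element of $\psi(C)$ vanishes at $y$. Then so does every element of $\psi^t(C)$, which means that $\psi(y)=0$. Thus $y=0$.

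\smallskip
(ii)$\Leftrightarrow$(iii) The finite dimensional right comodules are the duals $N^*$ of the finite dimensional left comodules $N$. By (F3), $\int_{l,N^*}\cong\Hom_A(N,A)=\Hom_A(N,R)$, and by (F2), $N^*\cong\Hom_A(N,C)$. So (iii) says that
\begin{equation}\label{e.count}
\dim\Hom_A(N,R)=\dim\Hom_A(N,C)
\end{equation}
for all finite dimensional left comodules $N$, the right side being finite. This certainly follows from (ii).

Conversely, assume \eqref{e.count}. A simple comodule $S$ occurs in the socle of a comodule $X$ with multiplicity $\dim\Hom_A(S,X)/\dim\End_A(S)$, so $\soc(R)\cong\soc(C)$. By (F2) such an isomorphism extends to a morphism $u:R\to C$. The kernel of $u$ contains no simple subcomodule, so it is zero. Now let $N$ be a finite dimensional left subcomodule of $C$. Composition with $u$ is an injective linear map $\Hom_A(N,R)\to\Hom_A(N,C)$, hence a bijection by \eqref{e.count}. Therefore the inclusion $N\subseteq C$ factors through $u$, and $N\subseteq u(R)$. These subcomodules $N$ cover $C$, so $u$ is an isomorphism.

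\smallskip
Finally, (i) is its own mirror version, and (iv) is the mirror version of (iii).
\end{proof}

\begin{remark}
{\rm The isomorphisms used for (ii)$\Rightarrow$(iii) are natural in $N$. So for a co-Frobenius coalgebra the functor $M\mapsto\int_{l,M}$ on finite dimensional comodules is isomorphic to the forgetful functor, as in \cite[Theorem 2.4]{I2}.}
\end{remark}

Now let $C=H$ be a Hopf algebra. Its left integrals are the $\lambda\in A$ with $a\lambda=\langle a,1\rangle\lambda$ for all $a\in A$, and its right integrals are those with $\lambda a=\langle a,1\rangle\lambda$. By \eqref{e.pair} they form the spaces $\int_{r,K}$ and $\int_{l,K}$ respectively, where $K$ is the trivial comodule. (With our subscripts the names are crossed.) Sweedler \cite{Sw} showed that the right comodule $\Rat({}_AA)$ is a direct sum of copies of $H$; see also \cite[Chapter 5]{DNR}. Applied to $H^{\rm op,cop}$, his theorem says the same of the left comodule $R$. From this we recover the results of Lin and Sullivan.

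\begin{corollary}
If a Hopf algebra $H$ has a nonzero left or right integral, then it is co-Frobenius, and both spaces of integrals have dimension one.
\end{corollary}
\begin{proof}
By symmetry we may assume that there is a nonzero right integral. It lies in $R$ by Lemma \ref{l.dual}, so Sweedler's theorem gives an injective map of right modules $\psi:H\to A$. Then $0\neq\psi^t(H)\subseteq\Rat({}_AA)$, so $H$ embeds in $A$ as a left module too. Apply Theorem \ref{main} to the trivial comodule.
\end{proof}

\section{Further applications}

In \cite{I2} the dimension formula is deduced from two estimates that need only a one-sided hypothesis (Corollary 1.8 and Proposition 1.11 there; see also \cite{DNT}). We did not need them, but they too have a direct proof. Identity \eqref{e.conv} below appears, for two-sided co-Frobenius coalgebras, in \cite[Section 2]{CDN}. The way we use it is in the spirit of the classical proof of the uniqueness of Haar measure, adapted to Hopf algebras by Van Daele \cite{VD}.

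\begin{proposition}
Let $C$ be right co-Frobenius. For all finite dimensional right comodules $M$ and left comodules $N$,
$$\textstyle\dim\int_{l,M}\geq\dim M,\qquad \dim\int_{r,N}\leq\dim N.$$
\end{proposition}
\begin{proof}
Let $\psi:C\to A$ be an injective map of right modules. Composition with $\psi$ embeds $M\cong\Hom_A(M^*,C)$ in $\Hom_A(M^*,A)\cong\int_{l,M}$. This proves the first estimate.

For the second, note that
\begin{equation}\label{e.conv}
x\cdot\psi(y)=\psi^t(x)\cdot y\qquad(x,y\in C),
\end{equation}
since by \eqref{e.pair} every $a\in A$ takes the value $\langle\psi(y\cdot a),x\rangle$ on both sides. Let $F$ be a finite dimensional subspace of $\int_{r,N}$. Choose a finite dimensional left subcomodule $V$ of $C$ so large that no nonzero element of $F$ vanishes on $V$. As $\psi$ is injective, $\psi^t(C)$ separates the points of $V$, and hence restricts onto $V^*$. Pick $x\in C$ such that $\psi^t(x)$ agrees with $\varepsilon$ on $V$. For $y\in V$ we then have $y=\psi^t(x)\cdot y=x\cdot\psi(y)$, so that
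$$f(y)=f(x)\cdot\psi(y)\qquad(f\in F,\ y\in V).$$
Consequently $f\mapsto f(x)$ embeds $F$ in $N$. Since $F$ was arbitrary, $\dim\int_{r,N}\leq\dim N$.
\end{proof}

The proof of Theorem \ref{main} also shows that only part of condition (iii) has to be checked.

\begin{corollary}
A coalgebra $C$ is co-Frobenius if and only if both of the following hold:\\
(a) $\dim\int_{l,T}\leq\dim T$ for every simple right comodule $T$.\\
(b) $\dim\int_{l,D^*}\geq\dim D$ for every finite dimensional subcoalgebra $D$, where $D^*$ is the dual of the left comodule $D$.
\end{corollary}
\begin{proof}
Necessity follows from Theorem \ref{main}. For sufficiency we repeat the argument for (iii)$\Rightarrow$(ii). By (a), $\soc(R)$ embeds in $\soc(C)$, and this embedding extends to an injective morphism $u:R\to C$. By (b), the induced injection $\Hom_A(D,R)\to\Hom_A(D,C)$ is onto, so $D\subseteq u(R)$. The finite dimensional subcoalgebras cover $C$. Hence $R\cong C$, and Theorem \ref{main} applies.
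\end{proof}

\end{document}
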